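\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\conv{{}^{\scriptstyle\smallsmile}}
\newcommand\ident{1\textnormal{\rq}}
\newcommand\A{\mathfrak A}
\newcommand\E{\mathcal E}
\newcommand\Z{\mathbb Z}
\newcommand\Gm{\mathfrak G[m]}
\newcommand\tsum{\textstyle\sum}

\begin{document}

\title[Measurable relation algebras with cyclic groups]{A short proof
of the representation theorem for measurable relation algebras with
cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'eka and Givant proved that a measurable relation algebra whose
groups are finite and cyclic is completely representable, and that its
completion is a group relation algebra determined by a system of
integers. We derive both statements directly from the basic laws of
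relation algebras. The proof consists of two applications of one
extension lemma for atoms, which is a form of the Chinese remainder
theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Tarski's relation algebras abstract the calculus of binary relations.
Not all of them are isomorphic to algebras of relations, and one looks
for conditions that guarantee such a representation. Early conditions,
due to J\'onsson and Tarski~\cite{jt52} and to Maddux~\cite{ma91}, say
that the identity element is made of pieces that behave like sets with
at most one or two points.

Givant and Andr\'eka~\cite{ga02} allowed pieces of any size. Call an
element $f$ \emph{functional} if $f\conv;f\le\ident$. A relation algebra
is \emph{measurable} if $\ident$ is a sum of atoms and, for every atom
$x\le\ident$, the element $x;1;x$ is a sum of functional elements. The
non-zero functional elements below $x;1;x$ then form a group $G_x$.
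There is a non-representable measurable algebra in which every $G_x$ is
$\Z_2\times\Z_2\times\Z_2$ \cite[Theorem 5.2]{coset}. In contrast,
Andr\'eka and Givant~\cite{ag} showed that if every $G_x$ is finite and
cyclic, then the algebra is completely representable, and its completion
is one of an explicit family of algebras built from congruences between
integers. The algebra need not be assumed atomic or complete, and there
may be infinitely many groups, of unbounded orders. This is the theorem
that we prove again, as Representation Theorem~\ref{T:rep}.

The proof in \cite{ag} constructs a \emph{scaffold}, a coherent choice
of atoms, one below each non-zero element $x;1;y$. For each prime it
builds descending chains of so-called regular elements, and it then
intersects the results over the primes. It relies on \cite{ga18} for the
theory of regular elements, for atomicity, and for the passage from a
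scaffold to a representation.

Here the atoms of the scaffold are chosen greedily. Each new atom is
subject to a family of constraints, each constraint is a congruence, and
any two of the congruences are compatible, so all of them can be solved
at once. The same argument selects compatible generators of the groups.
The multiplication table of the atoms can then be read off, and it is
that of the required algebra of relations. Regular elements, the chains
for the separate primes, and quotient isomorphisms are not needed, and
no result of \cite{ag} or \cite{ga18} is assumed.

Several ingredients come from earlier work. Scaffolds and the index
conditions are from \cite{ga02}, and the algebras of Section~\ref{S:group}
are those of \cite{ag}. Lemmas~\ref{L:group}--\ref{L:product} are cases
of facts from \cite{ga18} and \cite{ag}, given here with direct proofs.
The work closest in method is that of Hirasaka, Kim, and
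Ponomarenko~\cite{hkp} on quasiregular coherent configurations, which
correspond to finite measurable algebras that are already represented.
They study the extension of partial isomorphisms one point at a time,
and prove these configurations schurian and separable when the groups
have distributive lattices of normal subgroups. They also show that
schurity in the cyclic case is dual to Hanna Neumann's theorem on
amalgams of cyclic groups~\cite{ne50}, of which our
Lemma~\ref{L:generator} is a relative. Finally, the use of a Helly
property to pass from consistent triangles to consistent networks is
well known in constraint satisfaction; see Long and Li~\cite{ll15}.

Section~\ref{S:ra} lists the laws that will be used, and
Section~\ref{S:group} describes the representing algebras.
Section~\ref{S:atoms} leads up to the extension lemma, and
Section~\ref{S:rep} deduces the theorem from it.

\section{Relation algebras}\label{S:ra}

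Let $\A=(A,+,-,;,\conv,\ident)$ be a relation algebra. We take for
granted the following textbook laws (see \cite{giv17} or \cite{ma06}).
Relative multiplication is associative, has identity $\ident$, and
distributes over all existing sums in each argument; in particular it is
monotone. Converse is an involutive automorphism of the Boolean part, and
$(r;s)\conv=s\conv;r\conv$. For $x,y\le\ident$ we have $x\conv=x$ and
$x;y=x\cdot y$. Lastly, the \emph{cycle law} holds:
\[
(r;s)\cdot t\ne0\quad\text{iff}\quad(r\conv;t)\cdot s\ne0
\quad\text{iff}\quad(t;s\conv)\cdot r\ne0 .
\]
For atoms, it says that $t\le r;s$, $\ s\le r\conv;t$, and
$r\le t;s\conv$ are equivalent. It also gives
\begin{equation}\label{Eq:exchange}
(p\conv;q)\cdot(r\conv;s)\ne0\quad\text{iff}\quad
(p;r\conv)\cdot(q;s\conv)\ne0,
\end{equation}
because each side is equivalent to $(p;r\conv;s)\cdot q\ne0$.

A \emph{complete representation} of $\A$ is an embedding into an algebra
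of binary relations that turns all existing sums into unions. The
\emph{completion} of $\A$ is the complete relation algebra, unique up to
isomorphism, that has $\A$ as a dense subalgebra~\cite{mo70}. We say that
$\A$ is \emph{essentially isomorphic} to $\mathfrak B$ if its completion
is isomorphic to $\mathfrak B$.

Suppose that $\ident$ is the sum of a set $I$ of atoms. The elements
$x;1;y$ with $x,y\in I$ are the \emph{rectangles}, and $\E$ denotes the
set of pairs $(x,y)$ with $x;1;y\ne0$.

\begin{lm}\label{L:rect}
Let $x,y,z,w\in I$, and let $r\le x;1;y$ and $s\le z;1;w$ be non-zero.
\begin{enumerate}
\item[(i)] $x;r=r=r;y$ and $r\conv\le y;1;x$.
\item[(ii)] $x\le r;r\conv$ and $y\le r\conv;r$.
\item[(iii)] $r;s\le x;1;w$, and $r;s\ne0$ if and only if $y=z$.
\item[(iv)] The rectangles are pairwise disjoint, their sum is $1$, and
$\E$ is an equivalence relation on $I$.
\end{enumerate}
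\end{lm}

\begin{proof}
For $v\in I$ other than $x$ we have $v;r\le(v\cdot x);1;y=0$, so
$r=\ident;r=x;r$. Dually $r=r;y$, and $(x;1;y)\conv=y;1;x$. Part (ii)
follows from (i) by the cycle law. In (iii) the inequality is clear. If
$y\ne z$, then $r;s=r;y;z;s=0$, and if $y=z$, then
$0\ne s=y;s\le r\conv;(r;s)$. For (iv), the element $r$ determines $x$
as the only $v\in I$ with $v;r\ne0$, and likewise it determines $y$. The
rectangles sum to $\ident;1;\ident=1$. The relation $\E$ is reflexive
since $x\le x;1;x$, symmetric by (i), and transitive by (iii).
\end{proof}

Parts (i) and (iii) will be used without mention.

\section{Group relation algebras with finite cyclic groups}\label{S:group}

By B\'ezout's identity, two residue classes $c+d\Z$ and $c'+d'\Z$ meet
exactly when $c\equiv c'\pmod{\gcd(d,d')}$. For more classes there is the
classical general form of the Chinese remainder theorem (see
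\cite{ore}).

\begin{lm}\label{L:crt}
Finitely many residue classes $c_i+d_i\Z$, with $d_i\ge1$, have a common
element if any two of them do.
\end{lm}

\begin{proof}
For each prime $p$ that divides some $d_i$, let $q_p$ be the highest
power of $p$ that divides some $d_i$, say $d_{i(p)}$. Choose $k$ with
$k\equiv c_{i(p)}\pmod{q_p}$ for all these $p$; the moduli are coprime.
A power $q>1$ of $p$ that divides $d_j$ also divides $q_p$ and
$d_{i(p)}$, so $k\equiv c_{i(p)}\equiv c_j\pmod q$. Hence
$k\equiv c_j\pmod{d_j}$ for every $j$.
\end{proof}

In the rest of this section, $\E$ is any equivalence relation on a set
$I$, and $\langle U_x:x\in I\rangle$ are disjoint copies of finite cyclic
groups $\Z_{n_x}$.

\begin{df}\label{D:index}
A system $m=\langle m_{xy}:(x,y)\in\E\rangle$ of positive integers
satisfies the \emph{index conditions} if, for all $x,y,z$ in one class of
$\E$,
\begin{enumerate}
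\item[(i)] $m_{xy}$ divides $n_x$ and $n_y$;
\item[(ii)] $m_{xx}=n_x$;
\item[(iii)] $m_{yx}=m_{xy}$;
\item[(iv)] $\gcd(m_{xy},m_{yz})=\gcd(m_{xy},m_{xz})=\gcd(m_{xz},m_{yz})$.
\end{enumerate}
\end{df}

Given such a system, put
\[
R_{xy,k}=\{(u,v)\in U_x\times U_y: v-u\equiv k\pmod{m_{xy}}\}
\]
for $(x,y)\in\E$ and $k\in\Z$. The congruence is meaningful by (i). The
relation $R_{xy,k}$ depends only on $k$ modulo $m_{xy}$, and the $m_{xy}$
relations so obtained are non-empty and partition $U_x\times U_y$.

\begin{theorem}[GCD Theorem]\label{T:gcd}
If $m$ satisfies the index conditions, then the unions of relations
$R_{xy,k}$ form a complete and atomic algebra of binary relations $\Gm$,
with unit $\bigcup_{(x,y)\in\E}U_x\times U_y$. Its identity element is
$\bigcup_x R_{xx,0}$, the converse of $R_{xy,k}$ is $R_{yx,-k}$, and
\begin{equation}\label{Eq:table}
R_{xy,i}\mid R_{yz,j}=\bigcup\{R_{xz,k}:k\equiv i+j
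\pmod{\gcd(m_{xy},m_{xz})}\},
\end{equation}
while $R_{xy,i}\mid R_{wz,j}$ is empty for $y\ne w$.
\end{theorem}

\begin{proof}
The claims about identity and converse follow from conditions (ii) and
(iii). A pair $(u,w)\in U_x\times U_z$ lies in $R_{xy,i}\mid R_{yz,j}$
just when the congruences
\[
v\equiv u+i\pmod{m_{xy}},\qquad v\equiv w-j\pmod{m_{yz}}
\]
have a common solution, that is, when $w-u\equiv i+j$ modulo
$\gcd(m_{xy},m_{yz})$. This modulus equals $\gcd(m_{xy},m_{xz})$ by (iv),
which gives \eqref{Eq:table}. Composition and converse distribute over
unions, so the unions are closed under all the operations.
\end{proof}

These are precisely the cyclic group relation algebras of the GCD Theorem
in \cite{ag}. There, $H_{xy}$ and $K_{xy}$ are the subgroups of multiples
of $m_{xy}$ in $U_x$ and $U_y$, the quotient isomorphism sends
$H_{xy}+\ell$ to $K_{xy}+\ell$, and the atoms are the relations
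$\bigcup_\ell(H_{xy}+\ell)\times(K_{xy}+\ell+k)=R_{xy,k}$.

\section{Atoms and indices}\label{S:atoms}

From here on $\A$ is measurable, and $I$ and $\E$ are as in
Section~\ref{S:ra}. Write $A_{xy}$ for the set of atoms below $x;1;y$,
and $G_x$ for the set of non-zero functional elements below $x;1;x$.

\begin{lm}\label{L:group}
$G_x=A_{xx}$, and this set is a group under relative multiplication, with
identity $x$ and with converse as inverse.
\end{lm}

\begin{proof}
Let $f\in G_x$. Since $f\conv;f\le\ident$, we have
$f\conv;f=x;(f\conv;f)\le x$, and so $f\conv;f=x$ by
Lemma~\ref{L:rect}(ii). If $0\ne r\le f$, then
\[
f=x;f\le r;r\conv;f\le r;f\conv;f=r,
\]
so $f$ is an atom. As $x;1;x=\sum G_x$, there are no other atoms below
$x;1;x$. Therefore $f\conv\in G_x$, and $f;f\conv=x$. For $f,g\in G_x$ we
have $(f;g)\conv;(f;g)=x$, so $f;g\in G_x$.
\end{proof}

Assume from now on that each $G_x$ is cyclic of finite order $n_x$.

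\begin{lm}\label{L:atomic}
The algebra $\A$ is atomic. For $(x,y)\in\E$, the set $A_{xy}$ is finite
and non-empty, and $G_x$ and $G_y$ act transitively on it, by left and
right relative multiplication respectively.
\end{lm}

\begin{proof}
Let $B$ be the Boolean algebra of elements below $x;1;y$. For $f\in G_x$,
the maps $r\mapsto f;r$ and $r\mapsto f\conv;r$ are monotone and mutually
inverse on $B$, so they are automorphisms of $B$. For non-zero $r\in B$,
\begin{equation}\label{Eq:cover}
x;1;y\le(x;1;y);r\conv;r\le(x;1;x);r=\tsum\{f;r:f\in G_x\},
\end{equation}
by Lemma~\ref{L:rect}(ii) and measurability. Fix an ultrafilter of $B$.
The sum in \eqref{Eq:cover} is finite, so each non-zero $r$ is moved into
the ultrafilter by some $f\in G_x$, and disjoint elements require
different $f$. Thus $B$ has at most $n_x$ pairwise disjoint non-zero
elements, and so it is finite. Taking $r$ to be an atom in
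\eqref{Eq:cover} shows that the left action on $A_{xy}$ is transitive,
and the statement about the right action follows by taking converses.
Every non-zero element of $\A$ meets a rectangle, by
Lemma~\ref{L:rect}(iv), and therefore lies above an atom.
\end{proof}

For $(x,y)\in\E$, define the \emph{index} $m_{xy}$ to be $|A_{xy}|$. A
generator $g$ of $G_x$ permutes $A_{xy}$ in a single cycle. So for any
$a\in A_{xy}$, the elements $g^k;a$ exhaust $A_{xy}$, and
\begin{equation}\label{Eq:cycle}
g^k;a=g^\ell;a\quad\text{iff}\quad k\equiv\ell\pmod{m_{xy}}.
\end{equation}
The same holds for a generator of $G_y$ acting on the right. This gives
index condition (i). Condition (ii) holds because $A_{xx}=G_x$, and (iii)
because converse maps $A_{xy}$ bijectively onto $A_{yx}$.

\begin{lm}[Product Lemma]\label{L:product}
Let $a\in A_{xy}$ and $b\in A_{yz}$, let $c$ be an atom below $a;b$, and
let $g$ generate $G_x$. Then $g^k;c\le a;b$ if and only if
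$\gcd(m_{xy},m_{xz})$ divides $k$.
\end{lm}

\begin{proof}
By the cycle law, $f\in G_x$ is below $a;a\conv$ just when $f;a=a$. Hence
$a;a\conv=\sum_\ell g^{\ell m_{xy}}$, by \eqref{Eq:cycle}, and
$a;a\conv;a=a$. The cycle law also gives $b\le a\conv;c$, so that
\[
a;b\le a;a\conv;c\le a;a\conv;a;b=a;b.
\]
Thus $a;b=a;a\conv;c=\sum_\ell g^{\ell m_{xy}};c$. The atom $g^k;c$
occurs in this sum exactly when $k\equiv\ell m_{xy}\pmod{m_{xz}}$ for
some $\ell$.
\end{proof}

\begin{lm}[Extension Lemma]\label{L:extension}
Let $(x,y)\in\E$, and let $Z$ be any subset of $I$. Suppose that atoms
$b_z\in A_{zx}$ and $c_z\in A_{zy}$ are given for $z\in Z$, and that
\[
(b_z;b_w\conv)\cdot(c_z;c_w\conv)\ne0
\]
for all distinct $z,w\in Z$. Then some atom in $A_{xy}$ lies below
$b_z\conv;c_z$ for every $z\in Z$.
\end{lm}

\begin{proof}
Fix $e\in A_{xy}$ and a generator $g$ of $G_x$, and put
\[
C_z=\{k\in\Z:g^k;e\le b_z\conv;c_z\}.
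\]
The product $b_z\conv;c_z$ is non-zero and below $x;1;y$, so by the
Product Lemma $C_z$ is a residue class modulo a divisor of $m_{xy}$.
There are only finitely many such classes. Any two of the sets $C_z$
meet, because $(b_z\conv;c_z)\cdot(b_w\conv;c_w)\ne0$ by the hypothesis
and \eqref{Eq:exchange}. Lemma~\ref{L:crt} provides an integer $k$ in all
of them, and $g^k;e$ is the required atom.
\end{proof}

The hypothesis for $(w,z)$ follows from that for $(z,w)$ by taking
converses, so only one of the two has to be checked.

\section{The representation theorem}\label{S:rep}

A \emph{scaffold} is a system of atoms $a_{xy}\in A_{xy}$, for
$(x,y)\in\E$, such that
\[
a_{xx}=x,\qquad a_{yx}=a_{xy}\conv,\qquad a_{xz}\le a_{xy};a_{yz}
\]
whenever $x,y,z$ lie in one class of $\E$. The next two constructions are
carried out in each class separately. In their proofs, $x,y,z,w$ range
over a single class, on which a well-ordering $<$ has been fixed.

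\begin{theorem}[Scaffold Theorem]\label{T:scaffold}
The algebra $\A$ has a scaffold.
\end{theorem}

\begin{proof}
By recursion on $x$, we choose atoms $a_{xy}\in A_{xy}$ for all $y>x$ so
that
\begin{equation}\label{Eq:row}
a_{xy}\le a_{zx}\conv;a_{zy}\qquad\text{for all }z<x.
\end{equation}
Suppose that this has been done at all stages before $x$, and let $y>x$.
If $z<w<x$, then stage $w$ gave $a_{wx}\le a_{zw}\conv;a_{zx}$ and
$a_{wy}\le a_{zw}\conv;a_{zy}$. Therefore
\[
a_{zw}\le(a_{zx};a_{wx}\conv)\cdot(a_{zy};a_{wy}\conv),
\]
by the cycle law. The Extension Lemma, with $b_z=a_{zx}$ and $c_z=a_{zy}$
for $z<x$, now yields an atom $a_{xy}$ that satisfies \eqref{Eq:row}.

Complete the system by putting $a_{xx}=x$, and $a_{yx}=a_{xy}\conv$ for
$x<y$. By the cycle law, the inequality $a_{xz}\le a_{xy};a_{yz}$ is
unaffected by interchanging $x$ with $y$, or $y$ with $z$, and hence by
any permutation of $x,y,z$. It is trivial when $x=y$, and for three
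distinct elements one of its permutations is an instance of
\eqref{Eq:row}. So it always holds.
\end{proof}

Fix a scaffold. To reach the particular algebras $\Gm$, we have to
identify the groups $G_x$ with the groups $\Z_{n_x}$ in a compatible way.

\begin{lm}[Generator Lemma]\label{L:generator}
There are generators $g_x$ of the groups $G_x$ such that
$g_x;a_{xy}=a_{xy};g_y$ for all $(x,y)\in\E$.
\end{lm}

\begin{proof}
The equation is trivial for $x=y$. For $(x,y)$ it implies
$a_{yx};g_x^{-1}=g_y^{-1};a_{yx}$, by taking converses, and this is
equivalent to the equation for $(y,x)$. So it is enough to arrange it for
$x<y$, which we do by recursion on $y$.

Suppose that the generators $g_x$ with $x<y$ have been chosen. Put
$b_x=a_{xy}$ and $c_x=g_x;a_{xy}$ for $x<y$. If $x<z<y$, then
\[
b_x;b_z\conv=a_{xy};a_{yz}\ge a_{xz}\qquad\text{and}\qquad
c_x;c_z\conv\ge g_x;a_{xz};g_z^{-1}=a_{xz},
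\]
by the scaffold conditions and the induction hypothesis. The Extension
Lemma, applied to the pair $(y,y)$, gives $f\in G_y$ with
$f\le a_{xy}\conv;(g_x;a_{xy})$ for all $x<y$. By the cycle law, and
because both sides below are atoms,
\begin{equation}\label{Eq:f}
g_x;a_{xy}=a_{xy};f\qquad\text{for all }x<y.
\end{equation}

It remains to replace $f$ by a generator. Write $f=h^t$, where $h$
generates $G_y$. For $x<y$, the atoms $a_{xy};h^{tk}=g_x^k;a_{xy}$ exhaust
$A_{xy}$, so $t$ is prime to $m_{xy}$. Hence $t$ is prime to the least
common multiple $M$ of the numbers $m_{xy}$ with $x<y$. (They all divide
$n_y$, and $M=1$ if there are none.) Let $q$ be the product of the primes
that divide $n_y$ but not $t$. Each prime factor of $n_y$ divides exactly
one of $t$ and $Mq$, so $g_y=h^{t+Mq}$ generates $G_y$. For $x<y$ the
index $m_{xy}$ divides $M$, and therefore
$a_{xy};g_y=a_{xy};f=g_x;a_{xy}$, by \eqref{Eq:f}.
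\end{proof}

\begin{theorem}[Representation Theorem]\label{T:rep}
Let $\A$ be a measurable relation algebra all of whose groups $G_x$ are
finite and cyclic. Then $\A$ is atomic, its system $m$ of indices
satisfies the index conditions, and $\A$ is essentially isomorphic to the
cyclic group relation algebra $\Gm$. Moreover, $\A$ is completely
representable.
\end{theorem}

\begin{proof}
Atomicity is part of Lemma~\ref{L:atomic}. With the scaffold and the
generators just obtained, put
\[
a_{xy,k}=g_x^k;a_{xy}=a_{xy};g_y^k
\]
for $(x,y)\in\E$ and $k\in\Z$. These are all the atoms of $\A$, and
$a_{xy,k}=a_{xy,\ell}$ just when $k\equiv\ell\pmod{m_{xy}}$, by
\eqref{Eq:cycle}. The atoms below $\ident$ are the elements $a_{xx,0}$,
and $a_{xy,k}\conv=g_y^{-k};a_{yx}=a_{yx,-k}$. The product
$a_{xy,i};a_{wz,j}$ is zero for $y\ne w$, while
\[
a_{xy,i};a_{yz,j}=g_x^{i+j};a_{xy};a_{yz}\ge a_{xz,i+j}.
\]
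The Product Lemma, with $c=a_{xz,i+j}$, therefore gives
\begin{equation}\label{Eq:atable}
a_{xz,k}\le a_{xy,i};a_{yz,j}\quad\text{iff}\quad
k\equiv i+j\pmod{\gcd(m_{xy},m_{xz})}.
\end{equation}

Index conditions (i)--(iii) were verified in Section~\ref{S:atoms}. For
(iv), take $i=k=0$ and $j=m_{yz}$ in \eqref{Eq:atable}. The left side is
true because $a_{yz,j}=a_{yz}$, so $\gcd(m_{xy},m_{xz})$ divides
$m_{yz}$. Permuting $x,y,z$, we see that each of the three numbers in
(iv) equals $\gcd(m_{xy},m_{xz},m_{yz})$. Thus $\Gm$ exists.

Comparison with Theorem~\ref{T:gcd} shows that $a_{xy,k}\mapsto R_{xy,k}$
is a bijection from the atoms of $\A$ onto those of $\Gm$ which respects
the identity atoms, converse, and the relation $c\le a;b$ between atoms.
Define
\[
\vartheta(r)=\bigcup\{R_{xy,k}:a_{xy,k}\le r\}\qquad(r\in A).
\]
Since $\A$ is atomic, $\vartheta$ is a Boolean embedding that turns all
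existing sums into unions. It preserves the identity element and
converse. It also preserves relative multiplication, because by
distributivity an atom is below $r;s$ exactly when it is below $a;b$ for
some atoms $a\le r$ and $b\le s$. So $\vartheta$ is a complete
representation of $\A$. Its image contains every atom of the complete and
atomic algebra $\Gm$, and is therefore dense. Hence $\Gm$ is isomorphic
to the completion of $\A$.
\end{proof}

The indices are defined by counting atoms, so they do not depend on the
scaffold or on the generators. Consequently, two algebras covered by the
theorem have isomorphic completions if and only if some bijection between
their sets of subidentity atoms preserves $\E$ and $m$. For the
applications to the theorems of J\'onsson--Tarski and Maddux, in which
all the groups have order at most two, see the end of \cite{ag}.

\end{document}
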